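# Size of the non-perturbative part of eigenstates in the Wigner band random matrix model: the exact crossover law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized Brillouin-Wigner perturbation theory splits an eigenstate into a non-perturbative part with $N_p$ components and a remainder given by a convergent series. For the Wigner band random matrix model, numerical work indicated that $N_p$ changes from quadratic to linear growth in the perturbation strength $\lambda$ near the value $\lambda_b$ at which $N_p$ equals the band width $b$. We determine $N_p$ rigorously to leading order, for individual eigenstates and on average, when $\lambda\to\infty$ and $b$ is at most a power of $\lambda$. For $\ln\lambda\ll b$ we prove that $N_p\sim bF(\lambda^2/b)$, where $F$ is fixed by an integral equation without adjustable parameters. It follows that $\lambda_b/\sqrt b$ converges to a constant between $0.39$ and $0.41$. The two ends of the crossover are $4\lambda^2$ and $4\lambda\sqrt{2b}$. For $\ln\lambda\gg b$ the law becomes $N_p\sim4\lambda\sqrt{b\ln\lambda/(b+1)}$.

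## I. Introduction

The spreading of energy eigenfunctions over an unperturbed basis, and the related local spectral density of states (LDOS), are basic characteristics of complex quantum systems. In the Wigner band random matrix (WBRM) model [1], the average LDOS changes from the Breit-Wigner form to the semicircle form as the Wigner parameter $q=\lambda^2/b$ grows [1,2].

A generalization of Brillouin-Wigner perturbation theory [3] assigns to each eigenstate a non-perturbative (NPT) region. This is the shortest interval of basis states from which all other components follow by a convergent expansion. Wang [4] computed its size $N_p$ numerically for $b=10$. Both $\langle N_p\rangle$ and the half-width of the LDOS were found to turn from quadratic to linear growth near the strength $\lambda_b$ at which $\langle N_p\rangle=b$.

Two later papers treat limiting cases. Zou *et al.* [5] argued that $\langle N_p\rangle\simeq C'\lambda\sqrt{\ln\lambda}$ for fixed $b$ and very large $\lambda$, with $C'$ left as a fitting parameter. Wang, Li, Wang and Wang [6] estimated the NPT width of states much narrower than the band, and their estimate corresponds here to $4\lambda^2$. They assumed a random-phase rule for sums over paths, and also that the NPT region is centered at the eigenenergy. To our knowledge neither law has been proved, and no expression has been given for the crossover or for $\lambda_b$.

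In this paper we find the whole crossover function, locate $\lambda_b$, compute $C'$ for every $b$, and prove all of these laws. The main difficulty is the lower bound when $N_p<b$. The operator that governs convergence is then only pseudo-Hermitian, as in the ensembles studied diagrammatically in Ref. [7], so growth of its low powers does not imply divergence. It also depends on the eigenenergy, which is correlated with the perturbation.

Several tools are borrowed. Our integral equation is a quadratic vector equation with its usual stability condition [8]. We use a Fock-space factorization in the manner of Lehner [9] and the spectral comparison theorem of Ref. [10]. We also adapt averaging arguments from localization theory [11] and the decoupling argument of Ref. [12]. The Motzkin-Straus theorem was applied to Gaussian networks by Ganguly and Nam [13].

Section II states the results and Section III analyzes the crossover function. Section IV treats an energy at the center of the removed interval. Section V shows that no substantially shorter interval works, wherever it is placed. Section VI deals with strong perturbation and with averages, and Section VII concludes.

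## II. The perturbation expansion and the main results

To avoid edge effects we work on $\ell^2(\mathbb Z)$, with
$$H=H^0+\lambda V,\qquad H^0|j\rangle=j|j\rangle .$$
The elements $v_{jl}=v_{lj}$ are independent standard Gaussians for $1\le|j-l|\le b$ and vanish otherwise. Almost surely $V$ is compact relative to $H^0$, so $H$ has discrete eigenvalues $E_\alpha$ with eigenstates $|\alpha\rangle$. Almost surely no $E_\alpha$ is an integer (Sec. V B).

A *window* is an interval $\{p_1,\dots,p_2\}$ of $n$ sites. Let $Q$ denote its complement and also the projection onto it, and let $P=1-Q$. For a non-integer energy $E$ put
$$D=H^0-E,\qquad d_j=j-E,\qquad T=-\lambda D^{-1}QVQ .$$
At $E=E_\alpha$, iteration of the eigenvalue equation gives the expansion
$$Q|\alpha\rangle=-\lambda\sum_{k\ge0}T^kD^{-1}QVP|\alpha\rangle .$$
Following Refs. [4,5], we call a window *admissible* at $E$ if the compact operator $T$ has spectral radius below one. Equivalently, with $H_Q(z)=Q(H^0+zV)Q$ on $\ell^2(Q)$, the operator $H_Q(z)-E$ is invertible for all complex $|z|\le\lambda$. The least size of an admissible window is $N_p(E)$.

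A shift by one site preserves the law of $V$ and shifts energies by one. Hence the mean density of eigenvalues is one, and the average size is
$$\langle N_p\rangle=\mathbb E\sum_{0\le E_\alpha<1}N_p(E_\alpha).$$

We now define the crossover function. For $a>0$ consider the integral operators on $L^2[a,\infty)$ with kernels
$$K_\pm(x,y)=\mathbf 1_{|x-y|\le1}\pm\mathbf 1_{x+y\le1}.$$
The second term describes steps across the window and disappears for $a\ge1/2$. Call $u\ge0$ *feasible* if some positive function $m$ satisfies
$$\frac1m+uK_-m\le x,\qquad u\,\|mK_+m\|\le1 .\tag{1}$$
In the operator norm, $m$ acts by multiplication. Let $u_*(a)$ be the supremum of the feasible $u$, and define
$$F(q)=2a\quad\text{when}\quad u_*(a)=q,\qquad\qquad q_b=u_*(1/2).$$
Section III gives an equivalent recipe: solve $1/m=x-uK_-m$ by iteration, and increase $u$ until $u\|mK_+m\|$ reaches one.

Finally, let $R=\lceil\lambda\sqrt{b+\ln\lambda}\,\rceil$, and let $M(L)$ be the expected norm of the restriction of $V$ to $L$ consecutive sites.

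**Theorem 1.** *Fix $\kappa\ge1$ and let $\lambda\to\infty$ with $1\le b\le\lambda^\kappa$. Put $q=\lambda^2/b$ and*
$$\nu=\begin{cases}bF(q)&\text{if }\ln\lambda=o(b),\\[2pt] 2\lambda M(R)&\text{if }q\to\infty,\\[2pt] 4\lambda\sqrt{\dfrac{b}{b+1}\ln\lambda}&\text{if }b=o(\ln\lambda).\end{cases}\tag{2}$$
*In each case $\langle N_p\rangle/\nu\to1$, and*
$$\max_{|E_\alpha|\le R}\left|\frac{N_p(E_\alpha)}{\nu}-1\right|\to0\quad\text{in probability}.$$

The cases overlap, and every sequence $(\lambda,b)$ has a subsequence covered by one of the first two.

**Theorem 2.** *The function $F$ is continuous and strictly increasing, with*
$$F(q)\sim4q\quad(q\to0),\qquad F(q)=4\sqrt{2q}-O(q^{1/4})\quad(q\to\infty).$$
*Moreover $0.39<\sqrt{q_b}<0.41$. For each $\epsilon>0$ and all large $b$, one has $\langle N_p\rangle<b$ if $\lambda\le(1-\epsilon)\sqrt{q_bb}$, and $\langle N_p\rangle>b$ if $\lambda\ge(1+\epsilon)\sqrt{q_bb}$. Thus $\lambda_b\sim\sqrt{q_bb}$.*

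In the proofs, $c,C>0$ depend only on parameters declared fixed. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(\lambda^{-\tau})$ for every $\tau$.

W.o.p., $|v_{jl}|\le\lambda(1+|j|)^{1/8}$ for all $j,l$. On this event, for every $Q$, every $|E|\le R$ and every $\Lambda\ge4(R+b)$,
$$\|T\|_{\rm HS}\le\lambda^C/\Delta,\qquad \|T^{>\Lambda}\|_{\rm HS}\le\lambda^C\Lambda^{-1/4}.\tag{3}$$
Here HS denotes the Hilbert-Schmidt norm, $\Delta={\rm dist}(E,\mathbb Z)$, and $T^{>\Lambda}$ keeps the elements with an index outside $[-\Lambda,\Lambda]$. The same bounds hold for $\lambda|D|^{-1/2}QVQ|D|^{-1/2}$.

We also use block inversion. Let $\Pi$ be a coordinate projection and $A_f$ the restriction of $A$ to the other coordinates. If both $A$ and $A_f$ are invertible, then, with $A_f^{-1}$ extended by zero,
$$A^{-1}=A_f^{-1}+(\Pi-A_f^{-1}A\Pi)\,(\Pi A^{-1}\Pi)\,(\Pi-\Pi AA_f^{-1}).\tag{4}$$

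## III. Properties of the crossover function

We need a lattice version of (1) as well. There $a=n/2b$, and Lebesgue measure is replaced by masses $1/b$ at the points $a+(k+\frac12)/b$, $k\ge0$. In both versions $0\le K_-\le K_+$ and $K_+1\le3$.

**Lemma 1.** *Parts (i)–(iii) hold in both versions.*

*(i) $ca\le u_*\le9a(1+a)$ with an absolute constant $c$. Also $u_*\sim a/2$ as $a\to0$, provided on the lattice that $n\to\infty$.*

*(ii) For $\theta<1$ and complex $|u|\le\theta u_*$, the equation $1/m=x-uK_-m$ has a solution $m_u$, positive for $u\ge0$, with*
$$|m_u|\le\frac1{(1-\theta)x},\qquad |u|\,\big\||m_u|K_+|m_u|\big\|\le\theta .$$

*(iii) $u\|m_uK_+m_u\|\to1$ as $u\uparrow u_*$.*

*(iv) If $b\to\infty$ and $n/2b\to a>0$, the lattice threshold tends to the continuum threshold $u_*(a)$. The latter is a continuous increasing bijection of $(0,\infty)$.*

*Proof.* (i) Conditions (1) imply $m\ge1/x$. Testing the norm on $m\mathbf 1_B$, with $B$ of diameter at most one, gives
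$$u\int_Bm^2\le1.\tag{5}$$
The choice $B=[a,a+\min(2a,1)]$ yields the upper bound. On $B=[a,1/2]$ we have $K_+=2$, so $2u\int_Bx^{-2}\le1$. Hence $u_*\le(1+o(1))a/2$ as $a\to0$.

For the converse, fix $\rho>1$ and try $m=\rho/x$, $u=a/2\rho^2$. The norm condition holds because $\|mK_+m\|\le2\int m^2\le2\rho^2/a$. Since $K_-(x,\cdot)$ is supported in $[|1-x|,1+x]$, we have $K_-(1/x)\le Cx\ln(1/a)$ for $a\le1/2$. So the first condition also holds for small $a$. For arbitrary $a$, the function $m=2/x$ shows that $u_*\ge a^2/12$. Together these bounds prove (i).

(ii) Iterate $m\mapsto(1+umK_-m)/x$ starting from zero. The iterates are polynomials in $u$ with nonnegative, increasing coefficients. For $u\ge0$ they lie below every function satisfying the first condition in (1). They therefore converge for $|u|<u_*$ to a solution with $|m_u|\le m_{|u|}$. For $|u|<u'<u_*$,
$$|u|K_-m_{|u|}\le\frac{|u|}{u'}\,x,\qquad |u|\,\|m_{|u|}K_+m_{|u|}\|\le\frac{|u|}{u'}.$$
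Letting $u'\uparrow u_*$ gives the claim.

(iii) We first prove an extension property: *if $m\le C/x$ satisfies (1) with a strict norm inequality, then $u<u_*$.* Since $m\in L^2$, the function $h=\sum_{k\ge0}(uK_+m^2)^k1$ is bounded. It satisfies $h=1+uK_+(m^2h)$. For $m'=m(1+\epsilon mh)$ we obtain
$$\frac1{m'}+uK_-m'\le x-\epsilon h+\epsilon(h-1)+O(\epsilon^2)=x-\epsilon+O(\epsilon^2).$$
For small $\epsilon$, both conditions thus survive a small increase of $u$.

Now let $m$ be the increasing limit of $m_u$ as $u\uparrow u_*$. By monotone convergence it satisfies the equation, the norm bound and (5) at $u_*$. By (5), $K_-m$ is bounded, and $m$ is finite on the lattice. In the continuum, (5) makes $1/m=x-u_*K_-m$ locally Hölder continuous with exponent $1/2$, so a zero of $1/m$ would contradict (5). Thus $m\le C/x$ in both versions. The extension property forces $u_*\|mK_+m\|=1$.

(iv) The solutions in (ii) with $u\ge0$ are bounded, so the equation makes them uniformly Lipschitz. For such functions the Riemann sums of $K_-m$ converge uniformly. The step kernels of $mK_+m$ converge in Hilbert-Schmidt norm, by the bound $m\le C/x$.

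Take $u<u'<u_*(a)$ and $(1+\epsilon)^2u<u'$. The function $(1+\epsilon)m_{u'}$, extended as a constant to the left of $a$, satisfies (1) at $u$ with uniform slack. It therefore does so on all sufficiently fine lattices. Conversely, let $u$ be below the upper limit of the lattice thresholds. By the Arzelà-Ascoli theorem, a subsequence of lattice solutions converges to a continuum solution of (1). This proves convergence of the thresholds. Since it holds along every sequence with $n/2b\to a$, the limit is continuous in $a$.

For strict monotonicity, restrict the solution at $u_*(a)$ to $[a',\infty)$ with $a'>a$. The first condition persists. The norm drops strictly, because the compact irreducible operator $mK_+m$ has a strictly positive leading eigenfunction. The extension property gives $u_*(a')>u_*(a)$. Surjectivity follows from (i). ∎

Thus $F$ is well defined, continuous and strictly increasing, and $F(q)\sim4q$ as $q\to0$.

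For $a\ge1/2$ put $y=x-a$ and $K=K_\pm$. The first condition in (1) becomes
$$1/m(y)+uKm(y)\le a+y\qquad(y\ge0),\tag{6}$$
which is the inequality appearing in Lehner's formula [9]. It alone implies $u\le u_*(a)$. Indeed, let $u'<u$ and let $m'$ be the iterative solution at $u'$. Then $f=m-m'$ is positive and $f\ge u'm'^2Kf$, so the Schur test gives $u'\|m'Km'\|\le1$.

Two trial functions can now be inserted in (6).

* The constant $m=1/\sqrt{2u}$ works for $a=2\sqrt{2u}$. Hence $F(q)\le4\sqrt{2q}$ for large $q$.
* Take $m=1/(0.16+0.84y)$, $u=0.155$ and $a=1/2$. At $y=0$ the left side of (6) is $0.16+0.155\ln(6.25)/0.84<0.499$. Its derivative is at most $0.84+0.155<1$. Hence $q_b\ge0.155>0.39^2$.

For bounds in the other direction, integrate (6) against $p(y)=\beta e^{-\beta y}$ and use $p/m+umKp\ge2\sqrt{upKp}$. We have $Kp\ge1-e^{-\beta}$ on $[0,1]$, and $Kp=2e^{-\beta y}\sinh\beta$ beyond. Therefore
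$$a+\frac1\beta\ge2\sqrt u\left[\frac{2(1-e^{-\beta/2})\sqrt{1-e^{-\beta}}}{\sqrt\beta}+e^{-\beta}\sqrt{\frac{2\sinh\beta}\beta}\right].$$
For $\beta=4$ the bracket exceeds $0.924$, so $\sqrt{q_b}<0.75/1.848<0.41$. For $\beta=u^{-1/4}$ we get $a\ge2\sqrt{2u}-O(u^{1/4})$. This proves the statements about $F$ and $q_b$ in Theorem 2.

## IV. The resolvent at the center of a window

Fix $\kappa_1$ and consider a window with $\lambda^{1/4}\le n\le\kappa_1b$ and center $E_c$. Put $z_*=z_*(n)=\sqrt{bu_*}$, using the lattice threshold. Lemma 1 gives $cn\le z_*^2\le Cn$, where $c$ is absolute.

**Proposition 2.** *Fix $\theta\in(0,1)$. The following hold w.o.p., uniformly in the window.*

*(a) $\|(H_Q(z)-E_c)^{-1}\|\le C\ln\lambda/n$ for all complex $z$ with $|z|^2\le\theta z_*^2$.*

*(b) There is $z_1\in(0,z_*)$ such that $H_Q(z)-E_c$ is invertible for $0\le z\le z_1$, and $H_Q(z_1)$ has eigenvalues within $n^{5/6}$ of $E_c$ on both sides.*

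*Proof.* In this proof $D=H^0-E_c$, all operators are restricted to $Q$, and $J={\rm sgn}\,D$. Put
$$A(z)=J+z|D|^{-1/2}V|D|^{-1/2},$$
so that $(H_Q(z)-E_c)^{-1}=|D|^{-1/2}A(z)^{-1}|D|^{-1/2}$.

*Step 1: the free model.* For each pair $e=\{j,l\}$ in $Q$ with $0\le|j-l|\le b$, let $B_e=|j\rangle\langle l|+|l\rangle\langle j|$, or $B_e=|j\rangle\langle j|$ if $j=l$. Let $\ell_e$ be creation operators on the full Fock space with vacuum $\Omega$, so that $\ell_e^*\ell_{e'}=\delta_{ee'}$ and $\ell_e^*\Omega=0$. Define
$$\mathbf L=\sum_eB_e\otimes\ell_e,\qquad \mathbf A(z)=J+z|D|^{-1/2}(\mathbf L+\mathbf L^*)|D|^{-1/2}.$$
For diagonal $f$, the operator $\mathbf L^*f\mathbf L$ is multiplication by $Sf$, where $S_{jl}=\mathbf 1_{|j-l|\le b}$.

We use Theorem 2.2 of Ref. [10]. Let $X=A_0+\sum_i\xi_iA_i$ be a self-adjoint matrix of size $N$, with independent standard Gaussians $\xi_i$. Let $X_{\rm free}=A_0+\sum_iA_i\otimes(\ell_i+\ell_i^*)$. Put $\sigma^2=\|\sum_{i\ge1}A_i^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $X$. Then, with probability at least $1-e^{-t^2}$, the spectra of $X$ and $X_{\rm free}$ are within Hausdorff distance
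$$C\sqrt{v\sigma}\,(\ln N)^{3/4}+Cvt .$$

To apply this, give $V$ an independent standard Gaussian diagonal. Then discard its elements farther than a large power of $\lambda$ from $E_c$, and truncate $\mathbf L$ in the same way. For $|z|\le z_*$ these changes have norm $O(n^{-1/4})$ in $A$ and $\mathbf A$, w.o.p., by Gaussian tails and (3).

The coefficient matrices are Hilbert-Schmidt orthogonal, and $S(1/|d|)\le C\ln\lambda$. Hence $v\le Cn^{-1/2}$ and $\sigma^2\le C\ln\lambda$. Take $t=n^{1/4}$ and a net of polynomially many values of $z$. W.o.p., for all real $|z|\le z_*$,
$$d_{\rm H}\big({\rm sp}\,A(z),{\rm sp}\,\mathbf A(z)\big)\le\varepsilon_n:=n^{-1/5}.\tag{7}$$
For complex $z$ the same holds for the Hermitian dilations $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$. In particular $\|A(z)\|\le C\sqrt{\ln\lambda}$.

*Step 2: below the threshold.* Let $u=z^2/b$ with $|u|\le\theta u_*$, and put
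$$g_j=b^{-1}{\rm sgn}(d_j)\,m_u(|d_j|/b).$$
Lemma 1(ii) gives $1/g+z^2Sg=d$ and $|g|\le C/|d|$. The operator $\mathcal F=|z|^2|g|S|g|$ attains its norm on even vectors, where $S$ acts as $bK_+$. Thus
$$\|\mathcal F\|=|u|\,\big\||m_u|K_+|m_u|\big\|\le\theta .$$
Direct multiplication shows that
$$\mathbf A=(1+\mathbf N')\,(|D|g)^{-1}\,(1+\mathbf N),\tag{8}$$
where $\mathbf N=z|D|^{1/2}g\mathbf L|D|^{-1/2}$ and $\mathbf N'=z|D|^{-1/2}\mathbf L^*g|D|^{1/2}$.

Write $\Phi f=|z|^2S(|g|^2f)$. Then $(\mathbf N^k)^*\mathbf N^k$ is multiplication by $|d|^{-1}\Phi^k|d|$. We have the pointwise bounds
$$\Phi|d|\le Cn\ln\lambda,\qquad \Phi^k1\le|z|^2\|g\|_2^2\,\theta^{k-1}\le C\theta^k .$$
Hence $\|\mathbf N^k\|^2\le C\theta^k\ln\lambda$. The adjoint of $\mathbf N'$ has the same form as $\mathbf N$ and obeys the same bound. So $\|\mathbf A^{-1}\|\le C\ln\lambda$. By Step 1, $\|A^{-1}\|\le C\ln\lambda$ as well, which proves (a).

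*Step 3: $\mathbf A(z_*)$ is not invertible.* For $0<z<z_*$ let $\mathbf G=|D|^{-1/2}\mathbf A^{-1}|D|^{-1/2}$. Equation (8) gives
$$\mathbf G(|j\rangle\otimes\Omega)=g_j\sum_{k\ge0}(-zg\mathbf L)^k(|j\rangle\otimes\Omega).$$
The terms are orthogonal, so $g_j^2h_j\le\|\mathbf G\|^2$, where $h=\sum_k\Phi^k1$. Since $h=1+\Phi h$,
$$h\le h_0:=1+z^2(2b+1)\|\mathbf G\|^2 .$$
Also $\mathcal F(|g|h)=|g|(h-1)$, and the Schur test gives $\|\mathcal F\|\le1-1/h_0$. If $\mathbf A(z_*)$ were invertible, $h_0$ would stay bounded as $z\uparrow z_*$. This contradicts Lemma 1(iii).

*Step 4: closing of the gap.* For real $z$ the spectrum of $\mathbf A(z)$ is symmetric about zero. To see this, reflect the sites in $E_c$ and change the sign of every $\ell_e$.

Let $z_1$ be the first positive $z$ at which this spectrum is at distance $2\varepsilon_n$ from zero. By Step 3, $z_1<z_*$. By (7), $A(z)$ is invertible on $[0,z_1]$, and $A(z_1)^{-1}$ has spectrum of both signs with modulus at least $n^{1/5}/3$.

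Let $\Pi$ project onto the sites of $Q$ inside the concentric window of size $kn$. Here $k$ is an odd constant so large that $z_*(kn)^2\ge2z_*(n)^2$. Step 2 for this larger window gives $\|A_f(z_1)^{-1}\|\le C\ln\lambda$. By (4), $\Pi A(z_1)^{-1}\Pi$ has eigenvalues of both signs with modulus at least $cn^{1/5}/\ln^3\lambda$.

Since $|d_j|\le Cn$ on the range of $\Pi$, the operator $(H_Q(z_1)-E_c)^{-1}$ has eigenvalues of both signs with modulus at least $cn^{-4/5}/\ln^3\lambda\ge n^{-5/6}$. This proves (b). ∎

## V. Divergence of the expansion for shorter windows

A large resolvent does not by itself force a non-normal operator to have a large eigenvalue. We close this gap by showing that an admissible window always has a polynomially bounded resolvent. Write
$$Y(z)=(1-zT/\lambda)^{-1},\qquad G(z)=(H_Q(z)-E)^{-1},$$
so that $Y=GD$ on $Q$.

### A. Bounds at an independent random energy

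Call a family of random variables $\xi$ *tame* if for each $\tau$ there is $C$ such that $\mathbb P(|\xi|>\lambda^C)\le\lambda^{-\tau}$ for large $\lambda$, uniformly over the family. Sums and products of tame variables are tame. So are maxima over polynomially many members of a tame family.

**Lemma 3.** *Let $E$ be uniform on $[-R,R]$, and let $z$ be uniform on a circle about zero with radius in $[\lambda/2,\lambda]$. Let $E,z,V$ be independent.*

*(a) $\|Y(z)\|$ is tame, uniformly over all sets $Q$ with finite complement.*

*(b) Let $Q$ be the complement of a window, possibly empty, and let $|j|\le\lambda^{C}$. Let $Y_j^*$ be the supremum of $\|Y(z)\|$ when row and column $j$ of $V$ are rescaled to any length $s\le\lambda^\kappa$. Then $Y_j^*$ is tame.*

*Proof.* The inverses used below exist almost surely, because the singular values of $z$ form a countable set. Also $1/\Delta$ is tame.

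(a) Let $j\ne l$ lie in $Q$. Multiply rows and columns $j$ and $l$ of $V$ by $x_j^{-1/2}$ and $x_l^{-1/2}$, where $x_j,x_l$ are independent and uniform on $[b/(b+1),1]$. Comparing Gaussian densities, the probability of any event for $V$ is at most $e^2$ times its probability for the rescaled matrix. For the latter, the Schur complement formula gives
$$|G_{jl}|\le\frac{|\beta|}{|y_jy_l-\beta^2|},\qquad y_j=x_jd_j-\eta_j,\quad y_l=x_ld_l-\eta_l,$$
where $\beta,\eta_j,\eta_l$ do not depend on $x_j,x_l$.

Suppose the right side exceeds $t$. If $|y_l|\ge|\beta|/2$, then $|y_j-\beta^2/y_l|<2/t$, and likewise with $j,l$ exchanged. If both $|y_j|$ and $|y_l|$ are below $|\beta|/2$, then $|y_j|<1/t$. Each alternative has conditional probability at most $Cb/(t\Delta)$. Hence $G_{jl}$ is tame.

Diagonal elements are handled in the same way with one rescaled row. Finally, (3) and (4), with $\Pi$ projecting onto a polynomially long interval, bound $\|Y\|$ in terms of polynomially many elements.

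(b) We may assume $j\in Q$. Let $w$ be row $j$ of $V$, and let superscripts indicate deleted sites. After rescaling,
$$G_{jj}=\frac1{d_j-s^2\Sigma},\qquad \Sigma=\frac{z^2\,w^{\sf T}G^{(j)}w}{\|w\|^2}.$$
For every real $s$ we have $|d_j-s^2\Sigma|\ge|d_j|\,|{\rm Im}\,\Sigma|/|\Sigma|$. By (a) and (4), it suffices to show that $1/{\rm Im}\,\Sigma$ is tame.

Choose $l=j\pm1$ in $Q$ and put $\gamma=z^2G^{(j)}_{ll}$. The quantity $\|w\|^2\,{\rm Im}\,\Sigma$ is a real quadratic polynomial in $v_{jl}$ with leading coefficient ${\rm Im}\,\gamma$. Its modulus is below $\eta|{\rm Im}\,\gamma|$ with probability at most $C\sqrt\eta$. So it suffices that $1/{\rm Im}\,\gamma$ be tame.

With $w'$ denoting row $l$,
$$1/\gamma=d_lz^{-2}-w'^{\sf T}G^{(jl)}w',$$
which is tame by (a). The variable $x=\|w'\|^2$ is independent of the direction of $w'$, and its $\chi^2_{2b}$ density satisfies
$$xp(x)\le b.\tag{9}$$
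The second term of $1/\gamma$ is proportional to $x$. Hence, for $\eta\le1/2$,
$$\mathbb P\big(|{\rm Im}(1/\gamma)|\le\eta\,|d_l\,{\rm Im}\,z^{-2}|\big)\le3b\eta .$$
Since $1/(d_l\,{\rm Im}\,z^{-2})$ is tame, so is $1/|{\rm Im}\,\gamma|=|1/\gamma|^2/|{\rm Im}(1/\gamma)|$. ∎

### B. Bounds at the eigenenergies

**Proposition 4.** *For fixed $\tau$ and $\epsilon\in(0,1)$ there is $C$ such that the following holds with probability $1-O(\lambda^{-\tau})$. Every $E_\alpha\in[-R,R]$ has $\Delta\ge\lambda^{-C}$. Every window with $n\le\lambda^{\kappa+2}$ that is admissible at such an $E_\alpha$ satisfies*
$$\|Y(z)\|\le\lambda^C\qquad\text{for }|z|\le(1-\epsilon)\lambda.\tag{10}$$

*Proof.* Outside an event of probability $O(\lambda^{-\tau})$, each of these eigenstates has a site $j$ with
$$|j|\le\lambda^{C_1},\qquad|j-E_\alpha|\ge\tfrac12,\qquad|\langle j|\alpha\rangle|^2\ge\lambda^{-C_1}.\tag{11}$$
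Indeed, the eigenvalue equation and the second bound in (3) put most of the weight on polynomially many sites. If the largest of these components is at a site $k$ with $|k-E_\alpha|<1/2$, use the eigenvalue equation at $k+1$. Since $\max_{|k|\le R+1}1/|v_{k,k+1}|$ is tame, another nearby component is at least an inverse power of $\lambda$.

Let $x$ be the squared length of row $j$. For ${\rm Im}\,\zeta>0$,
$$\langle j|(H-\zeta)^{-1}|j\rangle=\frac1{(j-\zeta)(1-x\omega)},$$
where $\omega$ does not depend on $x$. The modulus is at most $1/{\rm Im}\,\zeta$, so the imaginary part is at most
$$\frac1{|j-\zeta|}\left(1+\frac{x\,|{\rm Im}\,\omega|}{|1-x\omega|^2}\right).$$
By (9), its average over $x$ is at most $(1+\pi b)/|j-\zeta|$. Thus the spectral measure of $|j\rangle$, averaged over $x$, has density at most $(b+1)/|j-E|$ for $E\ne j$. In particular, integer eigenvalues have probability zero.

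Consequently, let $\mathcal B_j\subset[-R,R]$ be random sets that do not depend on the length of row $j$. The probability that $E_\alpha\in\mathcal B_j$ for some pair $(\alpha,j)$ obeying (11) is at most
$$2(b+1)\lambda^{C_1}\sum_{|j|\le\lambda^{C_1}}\mathbb E|\mathcal B_j|.\tag{12}$$
Taking $\mathcal B_j=\{\Delta<\lambda^{-C_2}\}$ proves the first assertion. Then (3) gives $\|T\|_{\rm HS}^2\le\lambda^{C_3}$ for all windows.

Next fix a list of polynomially many windows and the circle $|z|=(1-\epsilon/2)\lambda$. Let $\mathcal B_j$ consist of the energies at which, for some listed window, $Y_j^*>\lambda^{C_4}$ on more than a fraction $\lambda^{-C_3}$ of the circle. By Lemma 3 and Markov's inequality, (12) is at most $\lambda^{-\tau}$ when $C_4$ is large. The actual row lengths are below $\lambda^\kappa$ w.o.p. So at each $E_\alpha$ we have $\|Y\|\le\lambda^{C_4}$ outside a fraction $\lambda^{-C_3}$ of the circle.

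Apply this first to the empty window. By (3), the bound extends, with a factor of two, to every window outside $[-\lambda^{C_5},\lambda^{C_5}]$ for a suitable $C_5$. Only polynomially many windows remain, and we apply it again to those.

Finally suppose the window is admissible, and put $B=-zT/\lambda$ with $z$ on the circle. The eigenvalues $\mu$ of $B$ satisfy $|\mu|\le1-\epsilon/2$ and $\sum|\mu|^2\le\|B\|_{\rm HS}^2$. Hence
$$|{\det}_2(1+B)|=\prod_\mu|(1+\mu)e^{-\mu}|\ge e^{-C\|B\|_{\rm HS}^2}.$$
Carleman's inequality [14] states that
$$|{\det}_2(1+B)|\,\|(1+B)^{-1}\|\le e^{(1+\|B\|_{\rm HS}^2)/2}.$$
Thus $\ln\|Y\|\le C\lambda^{C_3}$ on the whole circle, and the circular mean of $\ln^+\|Y\|$ is at most $C\ln\lambda$. This function is subharmonic in the disc, so Poisson's inequality gives (10). ∎

### C. Exclusion of shorter windows

**Proposition 5.** *Fix $\kappa_1$ and $\epsilon\in(0,1)$. W.o.p., every window with $n\le\lambda^{\kappa+2}$ that is admissible at some $E_\alpha\in[-R,R]$ has the following properties.*

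*(a) $n>\lambda^{1/4}$ and $p_1-1<E_\alpha<p_2+1$.*

*(b) If $n\le\kappa_1b$, then $\lambda<(1+\epsilon)z_*(n)$.*

*Proof.* Fix $\tau$, work on the event of Proposition 4 with $\epsilon/4$ in place of $\epsilon$, and write $E=E_\alpha$.

(a) Cauchy's estimate and (10) give $\|T^k\|\le2^k\lambda^C$, with $C$ independent of $k$. If (a) fails, $Q$ contains a half-line starting within $\lambda^{1/4}+2$ of $E$. We show that then $\|T^k\|\ge\lambda^{k/3}$ for a large fixed $k$, outside an event of probability $O(\lambda^{-\tau})$. This is a contradiction.

Suppose first that $b\le\lambda^{1/4}$, and let $j$ be the first site of the half-line. The element $(T^k)_{j,j\pm kb}$ comes from a single path. Its modulus is at least $c_k\lambda^{3k/4}$ times that of a product of $k$ independent Gaussians. Since $\mathbb E|v|^{-1/2}<\infty$, this product is below $\lambda^{-k/4}$ in modulus with probability at most $C^k\lambda^{-k/8}$. A union bound over the $O(R)$ starting sites finishes this case.

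Suppose next that $b>\lambda^{1/4}$, and fix the energy and the window for the moment. Take consecutive blocks $I_0,\dots,I_k$ of $r=\lceil\lambda^{1/8}\rceil$ sites at the start of the half-line. Let $V_i$ be the full Gaussian block of $V$ joining $I_{i-1}$ to $I_i$, and let $V_i'$ be an independent copy. Choosing $V_i$ or $V_i'$ for each $i$ gives $2^k$ versions of $T$.

In the alternating sum of their blocks $(T^k)_{I_0I_k}$, only paths using every $V_i$ survive. The sum therefore equals
$$\pm\lambda^k\prod_{i=1}^kD_{I_{i-1}}^{-1}(V_i-V_i').$$
Apply the independent factors successively to a vector. This shows that the norm is at least $(\lambda^{3/4}/2)^k$, except with probability $ke^{-cr}$.

Let $\pi_0=\mathbb P(\|T^k\|\le3\lambda^{k/3})$. By $k$ applications of the Cauchy-Schwarz inequality, all $2^k$ versions obey this bound with probability at least $\pi_0^{2^k}$. Hence $\pi_0^{2^k}\le ke^{-cr}$, and $\pi_0$ is smaller than every inverse power of $\lambda$.

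Now take a union bound over polynomially many windows and a polynomially fine net of energies with $\Delta\ge\lambda^{-C}$. By (3), the bound passes to all such energies, and from the empty window to all remote windows. This proves (a).

(b) By (a), only polynomially many windows are in question, so Proposition 2 holds for all of them. Suppose $\lambda\ge(1+\epsilon)z_*$.

First let $E-E_c\ge n^{5/6}$. The largest eigenvalue of $(H_Q(z)-E_c)^{-1}$ is continuous on $[0,z_1]$. At $z=0$ it equals $1/(p_2+1-E_c)$, which is below $1/(E-E_c)$. At $z_1$ it is at least $1/(E-E_c)$. So $E$ is an eigenvalue of $H_Q(z)$ for some $z\in(0,\lambda)$, contrary to admissibility. The case $E_c-E\ge n^{5/6}$ is symmetric.

Now let $|E-E_c|<n^{5/6}$. For any fixed $\delta\in(0,1)$, Propositions 2 and 4 give
$$n\|G(z)\|\le\begin{cases}C_\delta\ln\lambda,&|z|\le(1-\delta)z_*,\\ \lambda^{C},&|z|\le(1+\epsilon/2)z_*,\end{cases}$$
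where $C$ does not depend on $\delta$. Hadamard's three-circles theorem gives, for $|z|\le z_*$,
$$n\|G(z)\|\le C_\delta\lambda^{C\vartheta}\ln\lambda,\qquad \vartheta=\frac{-\ln(1-\delta)}{\ln(1+\epsilon/2)-\ln(1-\delta)}.$$
Choose $\delta$ so that $C\vartheta<1/24$. This contradicts Proposition 2(b), by which $n\|G(z_1)\|\ge n^{1/6}/2\ge\lambda^{1/24}/2$. ∎

## VI. Variation of $N_p$ with perturbation strength

By passing to subsequences, it suffices to prove Theorem 1 when $q$ has a limit in $[0,\infty]$.

### A. Weak and intermediate perturbation

Suppose the limit is finite, put $\nu=bF(q)$, and fix a small $\epsilon>0$. By Lemma 1(i) and (iv), there is $\epsilon'>0$ such that, for large $\lambda$:

* $z_*(n)\ge(1+\epsilon')\lambda$ for $n=\lceil(1+\epsilon)\nu\rceil$;
* $(1+\epsilon')z_*(n)\le\lambda$ for all $\lambda^{1/4}<n\le(1-\epsilon)\nu$.

Given $|E|\le R$, take a window of the first size with $|E-E_c|\le1/2$. Proposition 2(a) shows that it is admissible. Proposition 5 excludes all windows with $n\le(1-\epsilon)\nu$ at the eigenenergies. Hence, w.o.p., $|N_p(E_\alpha)/\nu-1|\le2\epsilon$ for all $|E_\alpha|\le R$.

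### B. Strong perturbation

Let $q\to\infty$, so that $R/b\to\infty$. Write $V_B$ for the restriction of $V$ to an interval $B$. For $L\ge2b$ and finitely supported $f$,
$$|\langle f,Vf\rangle|\le\Big(1+\frac{2b}L\Big)\sum_j\|V_{[j-L,j+L]}\|\,|f_j|^2 .\tag{13}$$
To see this, cut $\mathbb Z$ into intervals of length $L$. The couplings across a cut involve only the $2b$ sites around it, and their norm is at most that of $V$ on these sites. Averaging over the $L$ positions of the cuts gives (13).

The Motzkin-Straus theorem [13] states that, on a graph with clique number $k$, the maximum of $\sum_{\text{edges }jl}x_jx_l$ over probability vectors $x$ is $(1-1/k)/2$. Here $k=b+1$. So for real unit vectors $f$,
$${\rm Var}\,\langle f,Vf\rangle\le s_b^2:=\frac{2b}{b+1},$$
with equality when $f$ is uniform on $b+1$ consecutive sites. Gaussian concentration then gives
$$\mathbb P\big(\pm(\|V_B\|-M(|B|))>t\big)\le e^{-t^2/2s_b^2}.\tag{14}$$

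We first estimate $M(R)$. Theorem 1.1 of Ref. [15] gives, for $0<\epsilon\le1/2$,
$$M(L)\le(1+\epsilon)2\sqrt{2b}+C_\epsilon\sqrt{\ln L}.$$
A single row gives $M(R)\ge c\sqrt b$. Uniform vectors on disjoint groups of $b+1$ sites give $M(R)\ge(1-o(1))s_b\sqrt{2\ln(R/b)}$. Together these imply $\lambda M(R)\asymp R$.

If $\ln\lambda=o(b)$, the upper bound and the semicircle law for band matrices [16] give $M(R)\sim2\sqrt{2b}$. If $b=o(\ln\lambda)$, apply (13) and (14) with $L=kb$ and $k$ fixed. This gives
$$M(R)\le(1+2/k)\big(O_k(\sqrt b)+s_b\sqrt{2\ln R}\big),$$
and hence $M(R)\sim s_b\sqrt{2\ln\lambda}$. The three expressions in (2) therefore agree where they overlap, and it remains to prove the second.

Put $M=M(R)$, fix a small $\epsilon>0$, and let $L=\lfloor\epsilon R\rfloor$ and $B_k=[(k-1)L,(k+2)L)$. By (14), for all $k$ simultaneously,
$$\big|\,\|V_{B_k}\|-M(3L)\big|\le\xi+4\sqrt{\ln(2+|k|)},\qquad\mathbb P(\xi>t)\le Ce^{-t^2/4}.\tag{15}$$
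Combining this with (13) gives $M(3L)\le M\le(1+o(1))(M(3L)+C_\epsilon)$. Hence $M(3L)\sim M\to\infty$. We work on the event $\xi\le\sqrt M$, whose probability tends to one.

Suppose $n\ge b$ and $p_1-1<E<p_2+1$. The two half-lines of $Q$ are then uncoupled, and $D$ has one sign on each. As observed in Ref. [5], the problem becomes Hermitian: the spectral radius of $T$ is the norm of
$$X=\lambda|D|^{-1/2}QVQ|D|^{-1/2}.$$

For $|E|\le R$, take the window $\{j:|j-E|<(1+\epsilon)\lambda M\}$. Outside it, $\lambda\sqrt{\ln(3+|j|/L)}=o(|j-E|)$ uniformly. So (13) and (15) give $\|X\|\le(1+o(1))/(1+\epsilon)$, and the window is admissible.

Conversely, consider a minimal admissible window at $E_\alpha$. By Proposition 5 it satisfies $p_1-1<E_\alpha<p_2+1$. It also has $n\ge b$, since otherwise $\lambda\le2z_*(n)\le C\sqrt b$.

Suppose $p_2\le E_\alpha+(1-\epsilon)\lambda M-4L$. Then $Q$ contains a block $B_k$ with $k=O_\epsilon(1)$ on which $0<d_j\le(1-\epsilon)\lambda M$. This gives $\|X\|\ge\|V_{B_k}\|/((1-\epsilon)M)>1$, a contradiction. The same argument applies to $p_1$. Therefore
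$$2(1-\epsilon)\lambda M-8L\le N_p(E_\alpha)\le2(1+\epsilon)\lambda M+1 .$$
Since $L\le C\epsilon\lambda M$, this proves convergence in probability.

### C. The average size and the strength $\lambda_b$

Let $W\ge2R+b$ be the least integer such that $2\lambda\|V_{[j-2b,j+2b]}\|\le|j|/4$ for all $|j|>W$. From (14) and $M(4b+1)\le C\sqrt b$ we get $\mathbb EW^4\le C(R+b)^4$.

By (13), the window $[-W,W]$ has $\|X\|\le1/2$ at every $|E|\le R$. Thus $N_p(E)\le2W+1$, and $H_Q(\lambda)$ has no spectrum in $[-R,R]$. Restoring the window is a perturbation of rank $O(W)$, so $H$ has $O(W)$ eigenvalues in this range.

Let $\pi_\epsilon$ be the probability that $|N_p(E_\alpha)-\nu|>\epsilon\nu$ for some $|E_\alpha|\le R$. Translation invariance and the Cauchy-Schwarz inequality give
$$|\langle N_p\rangle-\nu|\le\epsilon\nu+C\,\frac{(R+b)^2}{R}\sqrt{\pi_\epsilon}.$$
For bounded $q$, the probability $\pi_\epsilon$ is below every inverse power of $\lambda$. For $q\to\infty$, we have $\pi_\epsilon\to0$ and $(R+b)^2/R\asymp\nu$. This completes the proof of Theorem 1.

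For $\lambda\ge b^{1/4}$, the statement about $\lambda_b$ follows from Theorem 1 and the strict monotonicity of $F$. For smaller $\lambda$, use the upper bounds obtained at $\lambda=b^{1/4}$. They hold at every energy in $[-R,R]$ and persist when $\lambda$ decreases, so $\langle N_p\rangle=O(\sqrt b)$. This completes the proof of Theorem 2.

## VII. Conclusions

The size of the NPT part in the WBRM model is self-averaging. For $\ln\lambda\ll b$ it obeys the one-parameter law $N_p/b\simeq F(\lambda^2/b)$, which contains the quadratic and linear regimes seen in Ref. [4]. No assumption was made on the position of the window, and a centered window turns out to be optimal to leading order.

The results also make the comparison with the LDOS quantitative. Its known limiting shapes [1,2] are a Breit-Wigner curve of width $\Gamma=2\pi\lambda^2$ and a semicircle of radius $\lambda\sqrt{8b}$. The ratio of $N_p$ to the full width at half maximum of these shapes is $2/\pi$ and $2/\sqrt3$, respectively. In the second case $N_p$ is the diameter of the semicircle.

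For $\ln\lambda\gg b$ this correspondence ends. The average LDOS still has variance $2b\lambda^2$, while $N_p$ is set by rare groups of $b+1$ strongly coupled levels. The constant fitted in Ref. [5] is $C'=4\sqrt{b/(b+1)}$.

All of these statements are asymptotic. They do not describe bounded $\lambda$, and they give no finite-$b$ corrections. For comparison, the value $\lambda_b\approx1.5$ reported in Ref. [4] at $b=10$ is about $0.47\sqrt b$, against the limit of about $0.40\sqrt b$. For $b$ comparable to $\ln\lambda$ our answer is expressed through $M(R)$, which we have not evaluated there.
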